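\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Coherent sheaves are cohesive: a Hilbert space proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lempert's theorems that, over open subsets of $\bC^n$, coherent sheaves and their tensor products with plain sheaves are cohesive, and plain sheaves are flat. The proof reduces everything to scalar valued function theory by one lemma, which rests on orthogonal projection in weighted $L^2$ spaces.
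\end{abstract}

\maketitle

\section{Introduction}

Lempert and Patyi introduced cohesive sheaves in \cite{LP} in order to extend Cartan's Theorems A and B to Banach spaces. The building blocks of their theory are the plain sheaves $\cO^E$ of holomorphic germs with values in a Banach space $E$. In \cite{L} Lempert showed that in finite dimensions this theory contains the classical one: a coherent sheaf is cohesive, and so is its tensor product with a plain sheaf. He also showed that a finitely generated subsheaf of a plain sheaf lies locally in a finitely generated free one, so that plain sheaves are flat. These are the three main results of \cite{L}. We reprove them in full, as Theorems \ref{flat}, \ref{coh}, and \ref{tensor}.

The proof in \cite{L} has three stages. Flatness comes from a Weierstrass preparation theorem in Banach algebras, by a double induction. Next, flatness, vector valued Weierstrass division, and another induction on the dimension show that a tautological map from a tensor product to a sheaf of homomorphisms is injective. Finally, the vanishing of $H^q(U,\cO^E)$ on pseudoconvex $U$ is used to pass from germs to sections.

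Here Lemma \ref{key} replaces all three stages. It says that a linear equation with closed range and a vector valued right hand side can be solved if its scalar components can. The reason is that solutions of least $L^2$ norm are given by an integral kernel, and a kernel can be applied to vector valued functions as well. Each theorem then follows by writing down the right equation. There is no induction, cohesion is proved without flatness, and the only facts about sheaves that we quote concern scalar valued functions.

The passage from scalar to vector valued function theory has a long history. Bishop \cite{Bi} and Bungart \cite{Bu1} extended Theorem B to vector valued functions, and Lemma \ref{key} could also be derived from Grothendieck's theory of nuclear spaces \cite{Gr}. We use none of these results, and claim no novelty for the principle behind the lemma. The use of Hilbert spaces to produce holomorphic kernels goes back at least to Gleason \cite{Gl} and Bungart \cite{Bu2}, and the selection of least norm solutions is the device of Douglas' lemma \cite{D}. The resolution in Section 6, and the idea of testing a homomorphism on constant germs, are taken from \cite{L}. What this note contributes is the direct route from one elementary lemma to Lempert's theorems.

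\section{Cohesive sheaves and tensor products, a review}

The notions in this Section come from \cite{LP} and \cite[Sections 2, 3]{L}. Sheaves are over an open $\Omega\subset\bC^n$, and tensor products are over $\cO=\cO^{\bC}$. For complex Banach spaces $E,B$, we let $\Hom(E,B)$ be the Banach space of bounded operators, and $\cO(U,E)$ the space of holomorphic maps $U\to E$. A holomorphic $\theta\colon U\to\Hom(E,B)$ acts pointwise on germs and so defines a homomorphism $\cO^E|U\to\cO^B|U$, which in turn determines $\theta$. Such homomorphisms are called plain.

An analytic structure on an $\cO$--module $\cA$ singles out, for each plain sheaf $\cE$, a submodule of the sheaf of $\cO$--homomorphisms $\cE\to\cA$. Its sections are called analytic. This class must be stable under precomposition with plain homomorphisms, and must contain all homomorphisms when $\cE=\cO$. We write $\Hom(\cE|U,\cA|U)$ for the analytic homomorphisms over $U$. A homomorphism between sheaves with analytic structures is analytic if composition with it preserves these classes. When $\cA$ is plain, analytic means plain.

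\begin{definition}\label{def}
Let $\cA$ be an $\cO$--module and $\cB=\cO^B$. In the tensor product analytic structure on $\cA\otimes\cB$, a homomorphism $\cO^E|U\to(\cA\otimes\cB)|U$ is analytic if locally it is a finite sum
\begin{equation}\label{local}
x\mapsto\sum_k a_k\otimes\theta_kx,
\end{equation}
with $a_k$ sections of $\cA$ and $\theta_k$ holomorphic $\Hom(E,B)$--valued functions. The case $B=\bC$ defines the minimal analytic structure on $\cA=\cA\otimes\cO$.
\end{definition}

By \eqref{local}, $\alpha\otimes\id_\cB$ is analytic for any $\cO$--homomorphism $\alpha$. Also, $\cO^p\otimes\cB$ is the plain sheaf $\cO^{B^p}$ with its usual structure, so that
\begin{equation}\label{free}
\Hom\bigl(\cO^E|U,(\cO^p\otimes\cB)|U\bigr)=\cO(U,H)^p,\qquad H=\Hom(E,B).
\end{equation}

\begin{definition}
A complete resolution of $\cA$ over an open set $V$ is a sequence $\dots\to\cF_2\to\cF_1\to\cA|V\to0$ of analytic homomorphisms, with all $\cF_j$ plain, such that
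\[
\dots\to\Hom(\cE|U,\cF_2|U)\to\Hom(\cE|U,\cF_1|U)\to\Hom(\cE|U,\cA|U)\to0
\]
is exact whenever $\cE$ is plain and $U\subset V$ is pseudoconvex. If $\Omega$ is covered by open sets over which $\cA$ has complete resolutions, $\cA$ is called cohesive.
\end{definition}

\section{The main results}

The following are Theorems 4.1, 4.3, and 4.4 of \cite{L}.

\begin{theorem}\label{flat}
Suppose $\cA$ is a finitely generated submodule of a plain sheaf $\cO^F$. Every $\zeta\in\Omega$ has a neighborhood $U$ such that $\cA|U$ lies in a finitely generated free submodule of $\cO^F|U$. Consequently $\cO^F$ is flat.
\end{theorem}

\begin{theorem}\label{coh}
The minimal analytic structure makes every coherent sheaf cohesive.
\end{theorem}

\begin{theorem}\label{tensor}
For $\cA$ coherent and $\cB$ plain, the tensor product analytic structure makes $\cA\otimes\cB$ cohesive.
\end{theorem}

We prove Theorem \ref{flat} in Section 5 and the other two in Section 6. These two Sections are independent of each other.

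Besides the fact that the local rings $\cO_\zeta$ are Noetherian, we need three classical theorems of Oka and Cartan, for which see \cite{GuR} or \cite[Chapters VI, VII]{H}. Spaces of holomorphic functions carry the topology of locally uniform convergence.

\begin{enumerate}
\item[(A)] (Coherence and syzygies.) The sheaf $\cO$ is coherent, and locally any coherent $\cA$ has an exact resolution $\dots\to\cO^{p_2}\to\cO^{p_1}\to\cA\to0$ with $0\le p_j<\infty$.
\item[(B)] (Scalar Theorem B.) Coherent sheaves over a pseudoconvex $U$ have $H^1=0$. Hence $\alpha\Gamma(U,\cA)=\Gamma(U,\Img\alpha)$ for any homomorphism $\alpha\colon\cA\to\cA'$ of coherent sheaves over $U$.
\item[(C)] (Closure of modules.) If $U$ is open and $\cK\subset\cO^p|U$ is a submodule, then $\Gamma(U,\cK)$ is closed in $\cO(U)^p$.
\end{enumerate}

We also use two textbook facts of functional analysis. Under a continuous linear surjection of Fr\'echet spaces, each compact set is the image of a compact set \cite[Lemma 45.1]{T}. A function $g$ with values in a Banach space $F$ is holomorphic if $\lambda g$ is holomorphic for all $\lambda\in F^*$ \cite[Section 8]{Mu}.

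\section{From scalar to vector solutions}

In this Section $M$ and $N$ are disjoint unions of at most countably many open subsets of $\bC^n$. This lets us treat systems of equations, because any product $\prod_i\cO(U_i)^{p_i}$ with at most countably many factors is a Fr\'echet space of the form $\cO(M)$.

\begin{lemma}\label{key}
Let $D\colon\cO(M)\to\cO(N)$ be a continuous linear map with closed range $R$, let $F$ be a Banach space, and let $f\in\cO(N,F)$. There is a $g\in\cO(M,F)$ such that
\[
D(\lambda g)=\lambda f\qquad\text{for every $\lambda\in F^*$ with $\lambda f\in R$.}
\]
\end{lemma}

By a weight on $M$ or $N$ we mean a measure $\mu$ with positive continuous density relative to Lebesgue measure. The mean value inequality shows that the holomorphic functions in $L^2(\mu)$ form a Hilbert space, on which norm convergence implies locally uniform convergence. For each continuous $h\geq0$ there is a weight with $\int h^2\,d\mu\le1$: divide a weight of total mass at most $1$ by $1+h^2$.

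\begin{proof}
Choose a weight $\mu$ on $N$ with $\int\|f\|^2d\mu\le1$. As $R$ is closed in $\cO(N)$, the space $X=R\cap L^2(\mu)$ is closed in $L^2(\mu)$. Let $P\colon L^2(\mu)\to X$ be the orthogonal projection.

We first solve $Dv=u$ linearly for $u\in X$. By Montel's theorem the unit ball of $X$ is relatively compact in the Fr\'echet space $R$, so it lies in $D(K)$ for some compact $K\subset\cO(M)$. The function $h=\sup_{v\in K}|v|$ is continuous, since $K$ is locally bounded and equicontinuous. Choose a weight $\nu$ on $M$ with $\int h^2d\nu\le1$. Then $K$ lies in the unit ball of the Hilbert space $Y=\cO(M)\cap L^2(\nu)$. Thus for each $u\in X$ the equation $Dv=u$ has a solution $v\in Y$ with $\|v\|_Y\le\|u\|_X$. Let $Lu\in Y$ be the unique solution orthogonal to the closed subspace $Y\cap\Ker D$. Then $L\colon X\to Y$ is linear, $\|L\|\le1$, and $DLu=u$.

For each $z\in M$, the functional $u\mapsto(LPu)(z)$ is bounded on $L^2(\mu)$. Hence there is a $k_z\in L^2(\mu)$ with $(LPu)(z)=\int_N k_zu\,d\mu$. Define
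\[
g(z)=\int_N k_zf\,d\mu\in F;
\]
this Bochner integral exists by the Cauchy--Schwarz inequality. For all $\lambda\in F^*$ we have $\lambda g=LP(\lambda f)\in\cO(M)$, so $g$ is holomorphic. If $\lambda f\in R$, then $\lambda f\in X$, and therefore $D(\lambda g)=DL(\lambda f)=\lambda f$.
\end{proof}

\section{Flatness}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $f=(f_1,\dots,f_p)\in\cO(W,F)^p$ generate $\cA$ over a neighborhood $W$ of $\zeta$. The germs of the tuples $\lambda f$, $\lambda\in F^*$, generate a submodule of the Noetherian module $\cO^p_\zeta$. Choose $\lambda_1,\dots,\lambda_q\in F^*$, with $q\geq0$ least possible, so that the germs of the $\lambda_kf$ generate this submodule. Let $\cK\subset\cO^p|W$ be the sheaf generated by $\lambda_1f,\dots,\lambda_qf$.

If $U_m\subset W$ is a sequence of balls shrinking to $\zeta$, then $F^*$ is the union of the subspaces $\{\lambda:\lambda f|U_m\in\Gamma(U_m,\cK)\}$, which are closed by (C). By Baire's theorem one of them is all of $F^*$. Call the corresponding ball $U$. The map
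\[
D\colon\cO(U)^q\to\cO(U)^p,\qquad Dv=\sum_k v_k\,\lambda_kf,
\]
has range $\Gamma(U,\cK)$ by (B). This range is closed and contains every $\lambda f|U$. So Lemma \ref{key} gives $g_1,\dots,g_q\in\cO(U,F)$ with
\begin{equation}\label{trace}
\lambda f=\sum_k(\lambda g_k)\,\lambda_kf\qquad\text{for all }\lambda\in F^*.
\end{equation}
Since $F^*$ separates points, $f_j=\sum_k(\lambda_kf_j)g_k$. Thus $\cA|U$ lies in the sheaf generated by the $g_k$.

Taking $\lambda=\lambda_l$ in \eqref{trace} gives $\sum_k(\lambda_lg_k-\delta_{lk})\lambda_kf=0$. No coefficient in this relation is a unit of $\cO_\zeta$, because $q$ is minimal. Hence $\lambda_lg_k(\zeta)=\delta_{lk}$. After shrinking $U$, the vectors $g_1(z),\dots,g_q(z)$ are linearly independent for all $z\in U$, and so the $g_k$ generate a free sheaf.

In particular, each stalk of $\cO^F$ is a directed union of free submodules, and such a union is flat \cite[Appendix B]{Mt}.
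\end{proof}

In algebraic language, \eqref{trace} shows that $\cO^F_\zeta$ is a trace module, a notion studied in \cite{OR} and \cite{Ga}. The minimal generator argument after \eqref{trace} is a standard one for local rings.

\section{From coherence to cohesion}

\begin{proof}[Proof of Theorems \ref{coh} and \ref{tensor}]
Theorem \ref{coh} is the case $B=\bC$ of Theorem \ref{tensor}, so let $\cA$ be coherent and $\cB=\cO^B$. By (A), any point has a neighborhood $V$ over which there is an exact sequence
\begin{equation}\label{res}
\dots\xrightarrow{\alpha_3}\cO^{p_2}\xrightarrow{\alpha_2}\cO^{p_1}\xrightarrow{\alpha_1}\cA\to0.
\end{equation}
We show that its tensor product with $\cB$ is a complete resolution. Fix $\cE=\cO^E$ and a pseudoconvex $U\subset V$, and put $H=\Hom(E,B)$. Abbreviate $(\alpha\otimes\id_\cB)\circ\varphi$ to $\alpha\varphi$. In view of \eqref{free}, we must prove that the complex
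\begin{equation}\label{goal}
\dots\xrightarrow{\alpha_3}\cO(U,H)^{p_2}\xrightarrow{\alpha_2}\cO(U,H)^{p_1}\xrightarrow{\alpha_1}\Hom\bigl(\cE|U,(\cA\otimes\cB)|U\bigr)\to0
\end{equation}
is exact.

Let $\Lambda=E\times B^*$. For $\lambda=(e,b)\in\Lambda$, view $e$ as a constant section of $\cE$ and $b$ as a homomorphism $\cB\to\cO$. Given an $\cO$--module $\cC$ and a homomorphism $\varphi\colon\cE\to\cC\otimes\cB$ over some open set, define the section
\[
\lambda\varphi=(\id_\cC\otimes b)\,\varphi(e)
\]
of $\cC$. This operation commutes with restrictions, and $\lambda(\alpha\varphi)=\alpha(\lambda\varphi)$ for every $\cO$--homomorphism $\alpha\colon\cC\to\cC'$. When $\cC=\cO^p$, it applies the bounded functional $H\ni\theta\mapsto b(\theta e)$ to each component in \eqref{free}. These functionals separate the points of $H$.

\emph{Step $1^\circ$: exactness at $\cO(U,H)^{p_j}$, $j\ge1$.} Suppose $f\in\cO(U,H)^{p_j}$ and $\alpha_jf=0$. The map $D=\alpha_{j+1}\colon\cO(U)^{p_{j+1}}\to\cO(U)^{p_j}$ has range $\Gamma(U,\Ker\alpha_j)$ by (B), and this is closed by (C). It contains $\lambda f$ for all $\lambda\in\Lambda$, since $\alpha_j(\lambda f)=\lambda(\alpha_jf)=0$. Lemma \ref{key} gives $g\in\cO(U,H)^{p_{j+1}}$ with $\lambda(\alpha_{j+1}g)=\lambda f$ for all $\lambda\in\Lambda$. Hence $\alpha_{j+1}g=f$.

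\emph{Step $2^\circ$: the map $\alpha_1$ in \eqref{goal} is onto.} Let $\varphi\colon\cE|U\to(\cA\otimes\cB)|U$ be analytic. The sections $a_k$ in \eqref{local} lift locally to $\cO^{p_1}$. So $U$ is a union of countably many balls $U_i$ on which $\varphi=\alpha_1f_i$, with $f_i\in\cO(U_i,H)^{p_1}$. Consider the continuous linear map
\[
D\colon\cO(U)^{p_1}\times\prod_i\cO(U_i)^{p_2}\to\prod_i\cO(U_i)^{p_1},\qquad
D\bigl(u,(v_i)\bigr)=(u|U_i+\alpha_2v_i)_i.
\]
Its range is
\[
R=\{(w_i):\ \alpha_1w_i=\alpha_1w_k\text{ on }U_i\cap U_k\text{ for all }i,k\}.
\]
Indeed, the range is clearly contained in $R$. Conversely, if $(w_i)\in R$, the $\alpha_1w_i$ patch to a section of $\cA$ over $U$. By (B) this section is $\alpha_1u$ for some $u\in\cO(U)^{p_1}$, and by (B) again $w_i-u|U_i=\alpha_2v_i$ for some $v_i\in\cO(U_i)^{p_2}$.

Now $R$ is closed, by (C) applied to $\Ker\alpha_1$ over each $U_i\cap U_k$. It contains $(\lambda f_i)_i$ for all $\lambda\in\Lambda$, because $\alpha_1(\lambda f_i)=(\lambda\varphi)|U_i$. Lemma \ref{key} therefore gives $g\in\cO(U,H)^{p_1}$ and $g_i\in\cO(U_i,H)^{p_2}$ such that
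\[
\lambda f_i=\lambda(g|U_i+\alpha_2g_i)\qquad\text{for all $i$ and all }\lambda\in\Lambda.
\]
Thus $f_i=g|U_i+\alpha_2g_i$, and $\varphi=\alpha_1f_i=\alpha_1g$ on each $U_i$. So $\varphi=\alpha_1g$, the complex \eqref{goal} is exact, and $\cA\otimes\cB$ is cohesive.
\end{proof}

\end{document}
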